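\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\law}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\DN}{{\rm DN}}
\newcommand{\Bi}{{\rm Bi}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\uj}{^{(j)}}
\newcommand{\ujk}{^{(j,k)}}
\newcommand{\tX}{\widetilde X}

\begin{document}

\title{The logarithmic factor in multivariate total variation approximation
under local dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbour \& Xia bounded the total variation distance between a sum $W$ of $n$
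locally dependent vectors in $\Z^d$ and a discrete normal law, with an error
that is typically of order $n^{-1/2}\log n$. We show that the logarithm can
be removed when the summands have a dependency graph. Only third moments are
needed, the constant is absolute, and the conditional smoothness hypothesis is
replaced by the distance between $\law(W)$ and its unit translates, whose
smallness is also necessary. For the general decompositions of Barbour \& Xia,
we reduce $\log n$ to $\sqrt{\log n}$ in the principal term, under their
hypotheses. We also show that, in this generality, an unbounded factor is
unavoidable, even for bounded summands in $\Z^2$ with vanishing dependence
coefficients.
\end{abstract}

\noindent\textit{Key words and phrases}: Discrete normal approximation,
Stein's method, dependency graph, band-limited function, Ornstein's
non-inequality.

\smallskip
\noindent\textit{AMS Subject Classification}: Primary 60F05; secondary 60E15.

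\section{Introduction}

Let $W=\sum_{j=1}^nX\uj$ take values in $\Z^d$, with mean $\mu$ and positive
definite covariance matrix $V$. Write $\DN_d(\mu,V)$ for the law of the lattice
point nearest to an $\mathcal N_d(\mu,V)$ vector. This paper is about the size of
\[
 \delta(W):=\dtv(\law(W),\DN_d(\mu,V))
\]
when the summands are locally dependent. Building on Barbour, Luczak \& Xia
(2018a,b), Barbour \& Xia (2018, Theorem 2.1) proved that, for large enough
$m:=\lceil d^{-1}{\rm Tr}\,V\rceil$,
\begin{equation}\label{BX}
 \delta(W)\le C(\rho)d^3\log m\,\{(d+H_2)\e_W+(d+H_0+H_2+m^{-1/2}H_1)m^{-1/2}
 +\chi_1+\chi_2+\chi_3\}.
\end{equation}
Here $\rho$ is the condition number of $V$, the $H_l$ are moment sums, and the
$\chi_l$ measure departures from exact local independence. The quantity $\e_W$
bounds, almost surely, the effect of a unit translation on certain conditional
laws. Typically \eqref{BX} is of order $n^{-1/2}\log n$.

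No logarithm appears in the univariate total variation bounds of R\"ollin (2008)
and Fang (2014), which also use conditional smoothness; see R\"ollin \& Ross
(2015) for interpolation inequalities involving such translates. In weaker
metrics, the logarithm has been removed in higher dimensions too. Fang (2016)
removed it from the convex sets bound of Rinott \& Rotar (1996) for bounded
summands, and Zhang \& Xie (2026), extending Rai\v c (2018), removed it in
Wasserstein distance for dependency graphs. For $d=1$, Berry--Esseen bounds for
dependency graphs are given by Chen \& Shao (2004), Cai, Shao \& Zhang (2026)
and, in terms of truncated moments, Janisch (2026). These results do not control
the probabilities of arbitrary subsets of $\Z^d$, for which we know of no
improvement on \eqref{BX} when $d\ge2$.

We show that the logarithm can be removed for dependency graphs, and that in
general it can be reduced but not removed. The first result rests on a central
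limit theorem that involves neither smoothness nor the dimension. A graph on
$[n]:=\{1,\dots,n\}$ is a \emph{dependency graph} (Baldi \& Rinott, 1989) if the
families of summands indexed by two disjoint sets are independent whenever no
edge joins the sets. Let $N_j$ consist of $j$ and its neighbours, and define
\begin{equation}\label{beta}
 D_j^*:=\max_{k\in N_j}|N_k|,\qquad
 \beta:=\sum_{j=1}^n(D_j^*)^2\,\E\|X\uj-\E X\uj\|^3,\qquad
 \|x\|:=|V^{-1/2}x|.
\end{equation}
Throughout, $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm (or the
cardinality of a set), $G$ is a standard normal vector in $\R^d$, and $C$ denotes
an absolute constant that may change from line to line. Let $\BB_s$ be the set
of continuous $h\colon\R^d\to[-1,1]$ whose distributional Fourier transform is
supported in the ball of radius $1/s$ about $0$.

\begin{theorem}\label{band}
There are absolute constants $K$ and $C$ with the following property. If $W$ is
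a sum of random vectors in $\R^d$ with a dependency graph, $V$ is positive
definite and $\beta<\infty$, then
\[
 \sup_{h\in\BB_{K\beta}}\bigl|\E h(V^{-1/2}(W-\mu))-\E h(G)\bigr|\le C\beta .
\]
\end{theorem}

We use Stein's method in the semigroup form of Barbour (1990) and G\"otze (1991).
Smoothing by band-limited kernels is classical (Bhattacharya \& Ranga Rao, 1976),
as is the device of bounding a distance by a small multiple of itself
(Bolthausen, 1984). The main step, Lemma~\ref{smooth}, shows that the conditional
laws arising in the expansion are automatically smooth when tested against
$\BB_s$. Its recursive proof is related in spirit to those of the concentration
inequalities of Cai, Shao \& Zhang (2026). The bound for general decompositions
uses a quantity that is monotone under a heat flow; for this technique in other
problems, see Bennett \& Bez (2015) and Stolyarov (2022). The counterexample
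is built on a theorem of Ornstein (1962).

Section~\ref{main} states the main theorems. Section~\ref{graphs} specializes to
intersection graphs, and Section~\ref{examples} contains applications and the
lower bounds. The upper bounds are proved in Section~\ref{proofs}.

\section{Main theorems}\label{main}

With $e_i$ the $i$-th coordinate vector, define
\[
 \sigma_i:=V_{ii}^{1/2},\qquad \tau_i:=\|e_i\|,\qquad
 \e_i:=\dtv(\law(W),\law(W+e_i)),\qquad \e:=\max_i\e_i .
\]
These quantities depend only on $\law(W)$.

\begin{theorem}\label{graph}
Suppose that $W\in\Z^d$ is a sum of random vectors with a dependency graph, and
that $V$ is positive definite. Then
\[
 \tfrac12\max_i(\e_i-\tau_i)\ \le\ \delta(W)\ \le\
 C\sum_{i=1}^d\bigl(1+\sqrt d\,\beta\sigma_i\bigr)\e_i .
\]
\end{theorem}

The second setting is that of \eqref{BX}, which goes back to Barbour, Karo\'nski
\& Ruci\'nski (1989). For each $j$, and for $1\le k\le n_j$, there are
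$\Z^d$-valued random vectors such that
\begin{equation}\label{dec}
 W=W\uj+Z\uj,\qquad Z\uj=\sum_{k=1}^{n_j}\tX\ujk,\qquad W\uj=W\ujk+Z\ujk .
\end{equation}
The number $\e_W$ is such that, almost surely, each of the laws
\begin{equation}\label{cond}
 \law(W\uj\mid X\uj,Z\uj)\quad\text{and}\quad
 \law(W\ujk\mid X\uj,\tX\ujk,Z\ujk)
\end{equation}
is within $\e_W$ in total variation of its translate by any $e_i$. In
particular, $\e\le\e_W$. Put $\bar X\uj:=X\uj-\E X\uj$ and
$M\ujk:=V^{-1/2}\bar X\uj(\tX\ujk)^TV^{-1/2}$. Assuming the expectations to be
finite, define
\begin{align*}
 H&:=\sum_j\E\{\|\bar X\uj\|\,\|Z\uj\|^2\}
 +\sum_{j,k}\E\bigl\{\|\bar X\uj\|\,\|\tX\ujk\|
 \bigl(\|Z\ujk\|+\E\|Z\ujk\|+\E\|Z\uj\|\bigr)\bigr\},\\
 \kappa_1&:=\sum_j\E\|\E(\bar X\uj\mid W\uj)\|,\\
 \kappa_2&:=\sum_{j,k}\E\bigl|\E(M\ujk\mid W\ujk)-\E M\ujk\bigr|
 +\Bigl|I-\sum_{j,k}\E M\ujk\Bigr| .
\end{align*}
We call the decomposition \emph{exact} if each $W\uj$ is independent of $X\uj$
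and each $W\ujk$ is independent of $(X\uj,\tX\ujk)$. In that case the $\kappa_l$
and the $\chi_l$ all vanish.

\begin{theorem}\label{general}
Suppose that $W$ is decomposed as above and that $V$ is positive definite. With
$\sigma:=\sum_i\sigma_i$ and $\ell:=\log(2+\sigma)$, we have
\[
 \delta(W)\le C\bigl\{\sqrt d\,(1+\sigma H\sqrt\ell)\,\e_W
 +\kappa_1+\ell\kappa_2\bigr\}.
\]
\end{theorem}

To compare this with \eqref{BX}, suppose that $m\ge\max(d,2)$, as we may when
\eqref{BX} is informative. Then $\sigma\le d\sqrt m$, $\ell\le C\log m$, and the
least eigenvalue of $V$ is at least $m/(2\rho)$. The definitions in Barbour \&
Xia (2018, Section 2) therefore give
\[
 H\le4(2\rho d)^{3/2}m^{-1/2}H_2,\qquad \kappa_1\le(2\rho d)^{1/2}\chi_1,\qquad
 \kappa_2\le2\rho(d^3\chi_2+d\chi_3),
\]
where the last bound uses
$V-\sum_j\E\bar X\uj(Z\uj)^T=\sum_j\E\bar X\uj(W\uj-\mu)^T$. Hence
\begin{equation}\label{BXnew}
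 \delta(W)\le C\rho^{3/2}\bigl\{(\sqrt d+d^3H_2\sqrt{\log m})\,\e_W
 +\sqrt d\,\chi_1+(d^3\chi_2+d\chi_3)\log m\bigr\}.
\end{equation}
This implies \eqref{BX}. It also dispenses with $H_0$, $H_1$ and the assumption
made there on the second moments of $Z\uj$ and $Z\ujk$. The next theorem shows
that $\sqrt{\log m}$ cannot be replaced by a constant.

\begin{theorem}\label{counter}
For $n$ in an infinite set of integers, there are sums $W_n$ of $2n$ vectors
in $\Z^2$, with covariance matrix $\frac n4I$, having exact decompositions with
\[
 n_j=1,\qquad |X\uj|,\ |Z\uj|,\ |Z^{(j,1)}|\le2,\qquad \e_W\le Cn^{-1/2},
\]
and such that $n^{1/2}\delta(W_n)\to\infty$. In particular, \eqref{BX} is false
if the factor $\log m$ is deleted.
\end{theorem}

We do not determine the best factor between a constant and $\sqrt{\log m}$, and
we do not claim that the powers of $d$ in Theorems \ref{graph} and \ref{general}
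are optimal. The point process version of \eqref{BX} is not treated here.

\section{Intersection graph dependence}\label{graphs}

Suppose that each $X\uj$ is a function of a subfamily of a fixed family of
independent random elements, and join $j$ to $k$ when their subfamilies meet.
This is the setting of Barbour \& Xia (2018, Section 3), and the graph is a
dependency graph. Put $\gamma:=\max_jd^{-3/2}\E|X\uj|^3$. For $m\ge2$, the
estimates used for \eqref{BXnew} turn Theorem~\ref{graph} into
\[
 \delta(W)\le C\Bigl\{d+\rho^{3/2}d^3\gamma\,m^{-1}\sum_j(D_j^*)^2\Bigr\}\,\e .
\]
Compared with their Corollary 3.1, the logarithm has gone and $\e$ has replaced
$\e_W$. On the other hand, $D_j^*$ has replaced $|N_j|$. This matters only if
adjacent vertices can have very different degrees, and then \eqref{BXnew} is
still available. For bounded degrees, we obtain a necessary and sufficient
condition for approximation.

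\begin{corollary}\label{cor}
Fix $d$, and let $n\to\infty$ with $\max_j|N_j|$ and $\gamma$ bounded.
\begin{enumerate}
\item[(a)] If the least eigenvalue of $V$ is at least $cn$ for some fixed $c>0$,
then $\frac12\e-O(n^{-1/2})\le\delta(W)=O(\e)$. Thus $\delta(W)\to0$ if and only
if $\e\to0$.
\item[(b)] If $\e=O(n^{-1/2})$, then $\delta(W)=O(n^{-1/2})$, with no assumption
on $V$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $\beta$ and the $\tau_i$ are $O(n^{-1/2})$, and $\sigma_i=O(n^{1/2})$.
In (b), $V$ is invertible once $\e<1$, since otherwise $W$ would lie in a
hyperplane. Lemma~\ref{shift}(i) below then gives
${\rm Tr}\,V^{-1}=\sum_i\tau_i^2=O(n^{-1})$, so that (a) applies.
\end{proof}

\section{Examples}\label{examples}

\subsection{The applications of Barbour \& Xia}

We use the moment and smoothness estimates in Section 4 of Barbour \& Xia (2018),
under the assumptions made there. For monochrome edges in a randomly coloured
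graph with $M$ vertices and bounded degrees, they give $\e=O(M^{-1/2})$.
Corollary~\ref{cor} then yields $\delta(W)=O(M^{-1/2})$, in place of
$O(M^{-1/2}\log M)$.

For the maximal points of a Poisson process of intensity $\lambda$, they give
$\e=O(\lambda^{-1/4})$. Cutting the strips in which points are counted into
$\lceil\lambda^{1/2}\rceil$ vertical slices of equal width expresses $W$ as a sum
with bounded range of dependence and bounded third moments. Hence
$\delta(W)=O(\lambda^{-1/4})$, in place of $O(\lambda^{-1/4}\log\lambda)$.

For their random geometric graph and Markov chain examples, \eqref{BXnew}
improves $n^{-1}\log n$ to $n^{-1}(\log n)^{1/2}$ and $n^{-1/2}\log^3n$ to
$n^{-1/2}(\log n)^{5/2}$, respectively.

\subsection{Sharpness for large degrees}

Let $d=1$, $D\ge3$ and $2n^{-1/2}\le a\le1$. Take $W=DS+Y$, where
$S\sim\Bi(n,\frac12)$ and $Y$ are independent, and
$\PP[Y=y]=D^{-1}(1+a\cos(2\pi y/D))$ for $0\le y<D$. Then $W$ is a sum of
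indicators whose dependency graph consists of $n+1$ cliques of size $D$. We have
\[
 \sigma_1\asymp D\sqrt n,\qquad \beta\asymp n^{-1/2},\qquad
 \e\le C(a+n^{-1/2})/D,
\]
so Theorem~\ref{graph} gives $\delta(W)\le Ca$. Conversely,
$\E\cos(2\pi W/D)=a/2$. If $Z\sim\DN_1(\mu,V)$, then
\[
 |e^{2\pi i/D}-1|\,|\E e^{2\pi iZ/D}|\le2\dtv(\law(Z),\law(Z+1))\le1/\sigma_1,
\]
so that $|\E\cos(2\pi Z/D)|\le\frac12n^{-1/2}$. Hence $\delta(W)\ge a/8$, and the
upper bound has the correct order, uniformly in $n$, $D$ and $a$.

\subsection{A counterexample: proof of Theorem~\ref{counter}}

Ornstein (1962) proved the following. If $P_0,\dots,P_k$ are linearly independent
homogeneous differential operators of the same order with constant coefficients,
then for every $\Lambda>0$ there is a smooth $\phi$, compactly supported in the
open unit cube, with $\int|P_0\phi|\ge\Lambda$ and $\int|P_l\phi|\le1$ for
$l\ge1$. Thus we can choose $\phi\in C_c^\infty((0,1)^2)$ with
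\[
 \int|\p_1^2\p_2^2\phi|\ge\Lambda,\qquad
 \int|\p_1^l\p_2^{4-l}\phi|\le1\quad(l=0,1,3,4).
\]
Replacing $\phi(x)$ by $M^{-4}\sum_{z\in\{0,\dots,M-1\}^2}\phi(Mx-z)$ preserves
these integrals. We may therefore also assume that all derivatives of order at
most $3$ are bounded by a small absolute constant $\eta$. In this proof, implied
constants in $O(\cdot)$ may depend on $\phi$, and $n$ is large.

For functions on $\Z^2$, put $T_if(y):=f(y-e_i)$, $\nabla_i:=1-T_i$ and
$A_i:=\frac12(1+T_i)$. Let $\mu:=(n/2,n/2)$, $x:=n^{-1/2}(y-\mu)$ and
$v(y):=n^{1/2}\phi(x)$. Define
\[
 p:=p_0+q,\qquad p_0:=\Bi(n,\tfrac12)\otimes\Bi(n,\tfrac12),\qquad
 q:=\nabla_1^2\nabla_2^2A_1^2A_2^2v .
\]
Then $q=n^{-3/2}\p_1^2\p_2^2\phi(x)+O(n^{-2})$, whereas $p_0\ge1/(Cn)$ on the
support of $q$. Also $q$ annihilates polynomials of degree at most $2$. Hence $p$
is a probability law with mean $\mu$ and covariance matrix $\frac n4I$. Let
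$W\sim p$. Applying Theorem~\ref{graph} to $p_0$ gives
\begin{equation}\label{lower}
 \liminf_{n\to\infty}n^{1/2}\delta(W)\ge\tfrac12\Lambda-C .
\end{equation}

Given $W$, let $(I_1,\dots,I_n)$ and $(I_{n+1},\dots,I_{2n})$ be independent
uniformly chosen $0$--$1$ sequences with sums $W_1$ and $W_2$. Put $X\uj:=I_je_1$
for $j\le n$ and $X\uj:=I_je_2$ for $j>n$. We construct the decomposition for
$j\le n$; for $j>n$, interchange the coordinates.

The variable $I_j$ is a fair bit. Given $I_j=0$ and $I_j=1$, the vector $W-X\uj$
has the respective mass functions $f_0(y)=2(1-y_1/n)p(y)$ and
$f_1(y)=2n^{-1}(y_1+1)p(y+e_1)$. Put
\[
 g:=\nabla_1^2A_1^2v,\qquad a_0(y):=2(1-y_1/n)g(y),\qquad
 a_1(y):=2n^{-1}(y_1+1)g(y+e_1),
\]
and $r:=\Bi(n-1,\frac12)\otimes\Bi(n-2,\frac12)$. Functions of $y_1$ commute with
$T_2$, so $f_i=A_2^2(r+\nabla_2^2a_i)$ for $i=0,1$. Equivalently,
\begin{equation}\label{fi}
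 f_i=A_2^2b+\tfrac i2\nabla_2^2J,\qquad\text{where}\quad
 b:=r+\nabla_2^2a_0,\quad J:=2A_2^2(a_1-a_0).
\end{equation}
Let $\psi:=\p_1^3\phi+4x_1\p_1^2\phi$. Taylor's theorem gives
\begin{gather*}
 J=2n^{-1}\psi(x)+O(n^{-3/2}),\qquad \nabla_lJ=2n^{-3/2}\p_l\psi(x)+O(n^{-2}),\\
 b-r=O(n^{-3/2}),\qquad \nabla_l(b-r)=O(n^{-2}),
\end{gather*}
and all these functions are supported on $O(n)$ points, at which $r\ge1/(Cn)$.
Now $|\psi|\le5\eta$ and $\int|\p_l\psi|\le C$. Thus, if $\eta$ is small enough,
$b$ is a probability mass function, and
\begin{equation}\label{bJ}
 |J|\le b/4,\qquad \sum_y\bigl(|\nabla_lb(y)|+|\nabla_lJ(y)|\bigr)\le Cn^{-1/2}
 \quad(l=1,2).
\end{equation}

Take $B\sim b$ and fair bits $I$ and $\zeta$, all independent, and put
$c:=I(2\zeta-1)$. Given these variables, let $\zeta'\in\{0,1\}$ equal $1$ with
probability $\frac12+cJ(B)/b(B)$. Given $(I,\zeta)$, the vector $B+\zeta'e_2$ has
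law $A_2b-c\nabla_2J$. Averaging over $\zeta$ shows that it is independent of $I$.
Moreover, given $I=i$, the vector $B+(\zeta+\zeta')e_2$ has law
\[
 \tfrac12(A_2b+i\nabla_2J)+\tfrac12T_2(A_2b-i\nabla_2J)=f_i,
\]
by \eqref{fi}. On an enlarged probability space, we may therefore identify
$(I_j,W-X\uj)$ with $(I,B+(\zeta+\zeta')e_2)$, separately for each $j$, and set
\[
 W^{(j,1)}:=B,\qquad Z^{(j,1)}:=\zeta'e_2,\qquad W\uj:=B+\zeta'e_2,\qquad
 Z\uj:=\tX^{(j,1)}:=Ie_1+\zeta e_2 .
\]
This decomposition is exact. The first law in \eqref{cond} is $A_2b-c\nabla_2J$,
and the second is $b/2\pm cJ$ divided by its mass, which is at least $1/4$. By
\eqref{bJ}, we can take $\e_W=Cn^{-1/2}$, with $C$ not depending on $\Lambda$.
In view of \eqref{lower}, letting $\Lambda\to\infty$, with $n$ sufficiently large
for each $\Lambda$, completes the proof. \qed

\section{The proofs of Theorems \ref{band}, \ref{graph} and \ref{general}}
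\label{proofs}

We write $\p_a:=a\cdot\nabla$ and $L:=\Delta-x\cdot\nabla$. For measurable $h$
with $|h|\le1$, let
\[
 h_t(x):=P_th(x):=\E h\bigl(e^{-t}x+\sqrt{1-e^{-2t}}\,G\bigr),\qquad
 \text{so that}\quad \p_th_t=Lh_t .
\]
Gaussian integration by parts and Bessel's inequality give the standard bound
\begin{equation}\label{OU}
 |\nabla^ph_t(x)|\le\sqrt{p!}\,(e^{2t}-1)^{-p/2},\qquad p\ge1 .
\end{equation}
We also use Bernstein's inequality (Nikol'skii, 1975): every $h\in\BB_s$ is
smooth, and $s\,\p_ah\in\BB_s$ whenever $|a|\le1$. Finally, $U$ is uniform on
$[-\frac12,\frac12)^d$ and independent of everything else.

\begin{lemma}\label{shift}
For any $W\in\Z^d$ with positive definite covariance matrix, the following hold.
\begin{enumerate}
\item[(i)] $\sigma_i\tau_i\ge1$ and $\min(\tau_i,1)\le10\e_i$.
\item[(ii)] If $F$ is the density of $W+U$, then the measure $\p_iF$ has total
mass $\int|\p_iF|=2\e_i$. Hence
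$\dtv(\law(W+U),\law(W+U+z))\le\sum_i\e_i|z_i|$ for all $z\in\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality is Cauchy--Schwarz. With $u:=V^{-1}e_i/\tau_i$, the variable
$u\cdot W$ has variance $1$, and $u\cdot e_i=\tau_i$. If
$k:=\lceil4/\tau_i\rceil$, Chebyshev's inequality shows that
$\{w\colon|u\cdot(w-\mu)|<2\}$ has probability at least $3/4$ for $W$ and at most
$1/4$ for $W+ke_i$. So $k\e_i\ge1/2$, proving (i). For (ii), add up the jumps of
$F$ across the faces of the unit cubes.
\end{proof}

\subsection{Dependency graphs}

In this subsection, until the proof of Theorem~\ref{graph}, we write
$X_j:=V^{-1/2}(X\uj-\E X\uj)$ and $W=\sum_jX_j$. Put
\[
 w_j:=1/D_j^*,\qquad Y_j:=|X_j|/w_j,\qquad T:=\sum_jw_jY_jI[Y_j>1].
\]
Then $\beta=\sum_jw_j\E Y_j^3$ and $\E T\le\beta$, and $\sum_{j\in N_k}w_j\le1$
for every $k$. For $B\subset[n]$, let $N(B):=\bigcup_{j\in B}N_j$ and
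$X_B:=(X_j,\,j\in B)$. Let $\cS(B)$ be the set of sums $\sum_jc_jX_j$ with
non-random $c_j\in[0,1]$ such that $c_j=1$ for $j\notin N(B)$.

A \emph{$p$-chain} is a sequence $(j_1,\dots,j_p)$ in which each index after the
first belongs to the neighbourhood $N_j$ of an earlier index $j$. For
$1\le i\le p\le4$ and any $z_j\ge0$,
\begin{equation}\label{chain}
 \sum_{p\text{-chains}}w_{j_1}\cdots w_{j_p}\,z_{j_i}\le6\sum_jw_jz_j .
\end{equation}
Indeed, the adjacencies follow one of at most $(p-1)!$ trees. For each tree, root
it at position $i$ and sum out the leaves one at a time.

Given a truncation level $r>0$, define
\[
 \xi_j:=X_jI[Y_j\le r]-\E\{X_jI[Y_j\le r]\},\qquad \eta_j:=X_j-\xi_j .
\]
Thus $|\xi_j|\le2rw_j$ and $\E|\xi_j|^3\le8w_j^3\E Y_j^3$, and $\eta_j$ is the
centred version of $X_jI[Y_j>r]$.

\begin{lemma}\label{smooth}
There is an absolute constant $K_0$ such that the following holds for all
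$s\ge K_0\beta$. If $B\subset[n]$ and $S\in\cS(B)$, and if the random vector $a$
and the random function $h\in\BB_s$ are measurable functions of $X_B$, then
\begin{equation}\label{sm}
 |\E\,\p_ah(S)|\le C\,\E\{|a|(1+|B|+T)\}.
\end{equation}
\end{lemma}

\begin{proof}
For the given summands and $s$, let $\Gamma$ be the least constant for which
\eqref{sm} holds for all $B,S,a$ and $h$. Bernstein's inequality gives
$\Gamma\le1/s$. Taking $K_0\ge16$, we show that, if $s\le1$, then
\begin{equation}\label{rec}
 \Gamma\le C+C(\beta/s+s)\Gamma .
\end{equation}
This suffices: if $K_0$ is large and $s$ is below a small absolute constant, then
\eqref{rec} gives $\Gamma\le2C$, and otherwise $\Gamma\le1/s$ is enough.

Fix $B$, $S=\sum_jc_jX_j$, $a$ and $h$, and suppose that
$\Phi:=\E\{|a|(1+|B|+T)\}$ is finite. If $|B|>1/(8s)$, then
$|\E\,\p_ah(S)|\le8\Phi$. So assume that $|B|\le1/(8s)$. Truncate at level $r=s$,
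and put $J:=[n]\setminus N(B)$ and $\Xi:=\sum_{j\in J}\xi_j$. We have
$|\sum_{j\in N(B)}\xi_j|\le2s|B|\le1/4$. For a unit vector $u$, we also have
\[
 \E\Bigl(u\cdot\sum_j\eta_j\Bigr)^2\le\sum_j\sum_{k\in N_j}\E|\eta_j||\eta_k|
 \le\sum_jw_j\E\{Y_j^2I[Y_j>s]\}\le\beta/s\le1/16 .
\]
Since $\E(u\cdot W)^2=1$, it follows that $V':={\rm Cov}(\Xi)\ge I/4$. Let
$b:=(V')^{-1}a$, so that $|b|\le4|a|$. Because $\Xi$ is independent of $X_B$,
\begin{equation}\label{left}
 |\E\{(b\cdot\Xi)h(S)\}|\le\E|b\cdot\Xi|\le2\E|a| .
\end{equation}
Put $S_{j,\theta}:=S-\theta\sum_{k\in N_j}c_kX_k$. For $j\in J$, the centred
vector $\xi_j$ is independent of $(X_B,S_{j,1})$. Hence
\begin{equation}\label{stein}
 \E\{(b\cdot\Xi)h(S)\}=\sum_{j\in J}\sum_{k\in N_j}c_k\int_0^1
 \E\{(b\cdot\xi_j)\,\p_{X_k}h(S_{j,\theta})\}\,d\theta .
\end{equation}

Let $X_k^\circ:=X_kI[Y_k\le1]$ for $k\in J$, and $X_k^\circ:=0$ otherwise. Put
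$X_k^\bullet:=X_k-X_k^\circ$, so that $\sum_k|X_k^\bullet|\le|B|+T$. For $k\in J$
we have $c_k=1$, and we write $X_k^\circ=\xi_k+\eta_k^\circ$, where
$|\eta_k^\circ|\le2w_k$ and $\E|\eta_k^\circ|\le2w_k\E Y_k^3/s^2$. This splits
\eqref{stein} into three parts.

(i) By Bernstein's inequality and $\sum_{j\in N_k}|\xi_j|\le2s$, the terms with
$X_k^\bullet$ contribute at most $8\Phi$.

(ii) By the definition of $\Gamma$, applied to $B\cup\{j,k\}$, the term with
$\eta_k^\circ$ is at most
\begin{equation}\label{term}
 \Gamma\,\E\{|b|\,\omega_\alpha(4+|B|+T)\}
\end{equation}
in modulus, where $\alpha=(j,k)$ and $\omega_\alpha:=|\xi_j||\eta_k^\circ|$.

(iii) For the term with $\xi_k$, let $S'$ be obtained from $S$ by deleting the
summands indexed by $N(\{j,k\})$. Put $a':=(b\cdot\xi_j)\xi_k$ and
$a'':=\E(\xi_k\xi_j^T)\,b$. As $(X_j,X_k)$ is independent of $(X_B,S')$, we have
$\E\,\p_{a'}h(S')=\E\,\p_{a''}h(S')$. Interpolate linearly from $S'$ to
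$S_{j,\theta}$, and from $S'$ to $S$. This expresses
\[
 \E\,\p_{a'}h(S_{j,\theta})-\E\,\p_{a''}h(S)
\]
as a sum, over $l\in N(\{j,k\})$, of averages of terms
$\E\,\p_{a'}\p_{X_l}h(\widetilde S)$ and $\E\,\p_{a''}\p_{X_l}h(\widetilde S)$,
with $\widetilde S\in\cS(B\cup\{j,k\})$ and coefficients in $[-1,1]$. Split
$X_l=X_l^\bullet+X_l^\circ$. Since $|a'|,|a''|\le4s^2w_jw_k|b|$, two applications
of Bernstein's inequality and \eqref{chain} show that all the terms with
$X_l^\bullet$ together contribute at most $C\Phi$. For the terms with
$X_l^\circ$, apply the definition of $\Gamma$ to the set $B\cup\{j,k,l\}$ and the
function $s\,\p_{X_l/|X_l|}h\in\BB_s$. This gives the bound \eqref{term}, with
$\alpha=(j,k,l)$ and
\[
 \omega_\alpha:=s^{-1}\bigl(|\xi_j||\xi_k|+\E|\xi_j||\xi_k|\bigr)|X_l^\circ| .
\]
Finally, the sum of $a''$ over $j\in J$ and $k\in N_j\cap J$ is $V'b=a$.

Combining (i)--(iii) with \eqref{left}, we obtain
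\begin{equation}\label{sum}
 |\E\,\p_ah(S)|\le C\Phi+\Gamma\sum_\alpha\E\{|b|\,\omega_\alpha(4+|B|+T)\},
\end{equation}
where $\alpha$ runs over the $2$-chains and $3$-chains contained in $J$. Each
$\omega_\alpha$ is a function of $X_\alpha$, and is at most $8s$ times the product
of the weights $w_j$ along $\alpha$. By \eqref{chain} and H\"older's inequality,
\[
 \sum_\alpha\E\omega_\alpha\le C\beta/s,\qquad
 \sum_{\alpha\text{ meeting }N_i}\omega_\alpha\le Cs\quad\text{for every }i .
\]
Each $\omega_\alpha$ is independent of $X_B$, and it is independent of
$(X_B,X_i)$ if $\alpha$ does not meet $N_i$. Thus, with $T_i:=w_iY_iI[Y_i>1]$,
\[
 \sum_\alpha\E\{|b|\omega_\alpha\}\le C(\beta/s)\E|b|,\qquad
 \sum_\alpha\E\{|b|\omega_\alpha T_i\}\le C(\beta/s+s)\E\{|b|T_i\}.
\]
Adding over $i$ and substituting into \eqref{sum} proves \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{band}]
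Let $s:=K\beta$, with $K\ge K_0$ to be chosen; the constants $C$ below do not
depend on $K$. Let $\delta_s\le2$ be the supremum in the theorem. We may assume
that $s\le1$. For $h\in\BB_s$, we have $h_t\in\BB_s$ and
\begin{equation}\label{interp}
 \E h(W)-\E h(G)=-\int_0^\infty\E Lh_t(W)\,dt .
\end{equation}
Fix $t$, write $g:=h_t$, and truncate at the level
$r=r_t:=\max\{s,\min(\sqrt t,1)\}$. By \eqref{OU} and Bernstein's inequality, any
derivative of $g$ of order $p\le4$ in unit directions is $Ce^{-pt}r^{-p}$ times a
member of $\BB_s$. Hence, if $1\le p\le4$, $|B|\le4$, $S\in\cS(B)$ and the $a_i$
are functions of $X_B$, then
\begin{equation}\label{key}
 |\E\,\p_{a_1}\cdots\p_{a_p}g(S)|\le Ce^{-t}r^{1-p}\,\E\{|a_1|\cdots|a_p|(1+T)\}.
\end{equation}
For $t\le1$, this is Lemma~\ref{smooth} applied to a derivative of order $p-1$.
For $t>1$, it is immediate, since $r=1$.

\emph{Remainders.} Consider a sum, over $p$-chains, of averages of terms
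$\E\,\p_{a_1}\cdots\p_{a_p}g(S)$, with $S\in\cS(\{j_1,\dots,j_p\})$ and
coefficients in $[-1,1]$. Suppose that $a_i=\xi_{j_i}$ for $i<p$, and that either
$p\le4$ and $a_p=\eta_{j_p}$, or $p=4$ and $a_4=\xi_{j_4}$. Some of the $a_i$ may
be evaluated on independent copies of $(X_1,\dots,X_n)$. We call such a sum a
\emph{remainder}. With $\psi_r(y):=y\min(1,y^3/r^3)$, we have
\[
 |\eta_j|/w_j+r^{-3}(|\xi_j|/w_j)^4\le8\{\psi_r(Y_j)+\E\psi_r(Y_j)\}.
\]
Apply \eqref{key} conditionally on the copies, and use $|\xi_j|\le2rw_j$, the
arithmetic--geometric mean inequality, \eqref{chain} and $\E T\le1$. It follows
that every remainder has modulus at most
\begin{equation}\label{rem}
 Ce^{-t}\sum_jw_j\E\{\psi_r(Y_j)(1+T)\}.
\end{equation}
We write $\simeq$ for equality up to a bounded number of remainders.

\emph{The expansion.} Let $f:=\p_{a_1}\cdots\p_{a_p}g$, where the $a_i$ are
functions of $X_B$, and let $f^*$ be the same function with the $a_i$ evaluated
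on an independent copy. The sum $W_B:=\sum_{j\notin N(B)}X_j$ is independent of
$X_B$, so that $\E f(W_B)=\E f^*(W_B)$. Hence, for $S=\sum_jc_jX_j\in\cS(B)$,
\begin{equation}\label{swap}
 \E f(S)=\E f^*(W)+\sum_{l\in N(B)}\int_0^1
 \{c_l\,\E\,\p_{X_l}f(S_\theta)-\E\,\p_{X_l}f^*(W_\theta)\}\,d\theta,
\end{equation}
where $S_\theta:=W_B+\theta(S-W_B)$ and $W_\theta:=W_B+\theta(W-W_B)$ both belong
to $\cS(B)$.

We use \eqref{swap} three times, each time writing the new direction $X_l$ as
$\xi_l+\eta_l$. First take $B=\{j\}$. Since $\E\xi_j=0$, we get
\[
 \E\{W\cdot\nabla g(W)\}\simeq\sum_j\E\,\p_{\xi_j}g(W)
 \simeq\sum_j\sum_{k\in N_j}\int_0^1
 \E\,\p_{\xi_j}\p_{\xi_k}g\Bigl(W-\theta\sum_{l\in N_j}X_l\Bigr)d\theta .
\]
Next take $B=\{j,k\}$. Up to remainders, this gives
$\langle V_r,\E\nabla^2g(W)\rangle$, where
$V_r:=\sum_j\sum_{k\in N_j}\E\xi_j\xi_k^T$, together with two sums over
$3$-chains. In these sums the directions are $(\xi_j,\xi_k,\xi_l)$ and
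$(\xi_j^*,\xi_k^*,\xi_l)$, respectively. Finally, apply \eqref{swap} to both sums
with $B=\{j,k,l\}$, holding the starred vectors fixed. All the fourth order terms
are remainders. We conclude that
\begin{equation}\label{exp}
 -\E Lg(W)\simeq\langle V_r-I,\E\nabla^2g(W)\rangle
 +\int\E\,\p_a\p_b\p_cg(W)\,\nu_r(da,db,dc),
\end{equation}
for a non-random signed measure $\nu_r$. By \eqref{chain} and H\"older's
inequality, $\int|a||b||c|\,d|\nu_r|\le C\beta$.

\emph{The two terms in \eqref{exp}.} We have
\[
 I-V_r=\sum_j\sum_{k\in N_j}\E\{\xi_j\eta_k^T+\eta_j\xi_k^T+\eta_j\eta_k^T\}.
\]
By \eqref{key} with $B=\emptyset$, and by \eqref{chain}, the first term is
therefore at most
\begin{equation}\label{second}
 Ce^{-t}r^{-1}\sum_jw_j\E\{Y_j^2I[Y_j>r]\}.
\end{equation}
For unit vectors $a,b,c$, Gaussian integration by parts gives
$|\E\,\p_a\p_b\p_cg(G)|=e^{-3t}|\E\,\p_a\p_b\p_ch(G)|\le Ce^{-3t}$. By the
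definition of $\delta_s$, replacing $G$ by $W$ changes this expectation by at
most $Ce^{-3t}r^{-3}\delta_s$. The second term is thus at most
\begin{equation}\label{third}
 C\beta e^{-t}(1+\delta_sr^{-3}).
\end{equation}

\emph{Integration over $t$.} From the definition of $r_t$, for all $y\ge0$,
\begin{gather*}
 \int_0^\infty e^{-t}\psi_{r_t}(y)\,dt\le C\min(y,y^3),\qquad
 \int_0^\infty e^{-t}r_t^{-1}I[y>r_t]\,dt\le Cy,\\
 \int_0^\infty e^{-t}r_t^{-3}\,dt\le4/s .
\end{gather*}
Now $\min(y,y^3)$ and $yI[y>1]$ are both at most $y^{3/2}$. Splitting $T$
according to whether its index belongs to $N_j$, we find that
\[
 \sum_jw_j\E\{\min(Y_j,Y_j^3)(1+T)\}
 \le\beta(1+\E T)+\sum_j\sum_{k\in N_j}w_jw_k\E\{Y_j^{3/2}Y_k^{3/2}\}\le3\beta .
\]
Substituting \eqref{rem}, \eqref{second} and \eqref{third} into \eqref{interp}
now gives $\delta_s\le C\beta+C\delta_s/K$. Choose $K\ge2C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph}]
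We return to the original coordinates. Let $Y\sim\mathcal N_d(\mu,V)$, and recall
that $\dtv(\law(Y),\law(Y+z))\le\|z\|\le\sum_i\tau_i|z_i|$. Taking $z=e_i$ and
rounding gives $\e_i\le2\delta(W)+\tau_i$, which is the lower bound.

For the upper bound, we may assume that $\e<1/10$. Then
$1/\sigma_i\le\tau_i\le10\e_i$, by Lemma~\ref{shift}. Let $\zeta$ be independent
of $(W,Y,U)$, and have independent coordinates with density proportional to
$x^{-4}\sin^4(x/4)$. These coordinates have mean zero and finite variance, and
their characteristic function vanishes outside $[-1,1]$. Put $s:=K\beta$ and
$Q:=s\sqrt d\,V^{1/2}\zeta$, so that $\E|Q_i|\le C\sqrt d\,\beta\sigma_i$. For
every Borel set $A$, the function $x\mapsto\PP[x+s\sqrt d\,\zeta\in A]$ belongs
to $\BB_s$. Theorem~\ref{band} thus gives $\dtv(\law(W+Q),\law(Y+Q))\le C\beta$.
Passing from $W+U$ to $Y$ by way of $W+U+Q$ and $Y+U+Q$, and using
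Lemma~\ref{shift}(ii), we obtain
\[
 \dtv(\law(W+U),\law(Y))\le\sum_i\e_i\E|Q_i|+C\beta+\sum_i\tau_i\E|U_i+Q_i| .
\]
Since $\tau_i\le10\e_i$ and $\beta\le10\beta\sigma_1\e_1$, this is at most the
stated bound. Rounding to the nearest lattice point does not increase the
distance.
\end{proof}

\subsection{General decompositions}

If one derivative in the next lemma is simply moved onto $F$, then \eqref{OU}
gives a bound of order $\log(1/t_0)$. The gain comes from cancellation between
different values of $t$.

\begin{lemma}\label{BV}
Suppose that $|h|\le1$ and that $h(x)=0$ for $|x|>R$. Let $F$ be a probability
density of bounded variation, and put $\Theta:=1+\int|\nabla F|$. Then, for all
unit vectors $a,b,c$ and all $0<t_0\le1/2$,
\[
 \Bigl|\int_{t_0}^\infty\!\!\int\p_a\p_b\p_ch_t\;F\,dx\,dt\Bigr|
 \le C\Theta\bigl\{R+\sqrt{d\log(1/t_0)}\bigr\}.
\]
\end{lemma}

\begin{proof}
The left hand side is continuous in $F\in L^1$, so by approximation we may assume
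that $F$ is smooth and compactly supported. Let $P_t^*$ be the adjoint of $P_t$
with respect to Lebesgue measure, with generator
$L^*f=\Delta f+{\rm div}(xf)$. Define
\[
 v=(v_0,v_1,\dots,v_d):=P_t^*(F,\p_1F,\dots,\p_dF).
\]
Then $v_0>0$, $v_i=e^{-t}\p_iv_0$ for $i\ge1$, and $\int|v|\le\Theta$. Locally
uniformly in $t>0$, the function $v_0$ has Gaussian decay, and each of its
derivatives is bounded by a polynomial times $v_0$. This justifies the
integrations by parts below. Put
\[
 \nu:=v/|v|,\qquad \bar\nu:=(\nu_1,\dots,\nu_d)^T,\qquad
 \mathcal D_t:=\int|v|\,|\nabla\nu|^2\,dx,
\]
and write $\nu_a:=a\cdot\bar\nu$ and $v_b:=|v|\nu_b$.

If $\lambda$ is smooth away from $0$ and positively homogeneous of degree one,
then $\p_tv=L^*v$ and Euler's relations give
\begin{equation}\label{flow}
 \p_t\lambda(v)=L^*\{\lambda(v)\}-|v|\sum_{k=1}^d\lambda''(\nu)[\p_k\nu,\p_k\nu].
\end{equation}
For $\lambda(v)=|v|$, this shows that $\frac d{dt}\int|v|=-\mathcal D_t$. Hence
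\begin{equation}\label{diss}
 \int_0^\infty\mathcal D_t\,dt\le\Theta .
\end{equation}

By \eqref{OU}, the range $t\ge2$ contributes at most $C$ to the integral in the
lemma. For the rest, we use $h_{2t}=P_th_t$, which gives
\[
 \int\p_a\p_b\p_ch_{2t}\,F=e^{-3t}\int\p_ch_t\,\p_a\p_bv_0=e^{-2t}J_t,\qquad
 J_t:=\int\p_ch_t\,\p_av_b .
\]
Integrating by parts shows that $|J_t|\le C\Theta/t$. The factor $e^{-2t}$ can
therefore be dropped at a cost of $C\Theta$, and it remains to bound
$\int_{t_0/2}^1J_t\,dt$.

Let $t\le1$, $\gamma:=\nabla|v|$ and $\omega:=|v|(1+|\nabla\nu|)$. Implied
constants in $O(\cdot)$ are now absolute. We have
$\nabla v_i=\nu_i\gamma+|v|\nabla\nu_i$. The matrix $(\p_kv_i)_{i,k\ge1}$ is
symmetric, and $|\nabla v_0|\le e^t|v|$. It follows that
\[
 |\bar\nu\gamma^T-\gamma\bar\nu^T|=O(\omega),\qquad |\nu_0\gamma|=O(\omega),
\]
and so $\gamma=\nu_0^2\gamma+|\bar\nu|^2\gamma=(\gamma\cdot\bar\nu)\bar\nu+O(\omega)$.
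Define $\Psi:=|v|\nu_a\nu_b\bar\nu$ and $\Lambda:=|v|\nu_a\nu_b\nu_c$. Then
\begin{align*}
 \p_av_b&=\nu_a\nu_b(\gamma\cdot\bar\nu)+O(\omega)
 ={\rm div}\,\Psi+O(\sqrt d\,\omega),\\
 \p_c\Psi&=\nu_a\nu_b(c\cdot\gamma)\bar\nu+O(\omega)
 =\nu_a\nu_b\nu_c\gamma+O(\omega)=\nabla\Lambda+O(\omega).
\end{align*}
Two integrations by parts give
$\int\p_ch_t\,{\rm div}\,\Psi=\int\nabla h_t\cdot\p_c\Psi$. Also
$|\nabla h_t|\le t^{-1/2}$ and $\int\omega\le\Theta+(\Theta\mathcal D_t)^{1/2}$.
Therefore
\begin{equation}\label{Jt}
 J_t=\int\nabla h_t\cdot\nabla\Lambda
 +O\Bigl(\sqrt{d/t}\,\bigl\{\Theta+(\Theta\mathcal D_t)^{1/2}\bigr\}\Bigr).
\end{equation}
By \eqref{diss} and Cauchy--Schwarz, the integral of the error over $[t_0/2,1]$
is at most $C\Theta\sqrt{d\log(1/t_0)}$.

The main term in \eqref{Jt} is almost a derivative in $t$. Indeed,
$\Lambda=\lambda(v)$ for $\lambda(v):=v_av_bv_c/|v|^2$, whose Hessian on the unit
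sphere has operator norm at most $C$. So \eqref{flow} and $\p_th_t=Lh_t$ give
\begin{equation}\label{dt}
 \frac d{dt}\int h_t\Lambda=-2\int\nabla h_t\cdot\nabla\Lambda
 -2\int(x\cdot\nabla h_t)\Lambda+O(\mathcal D_t).
\end{equation}
To bound the middle term, put $y:=e^{-t}x$ and $\theta:=(1-e^{-2t})^{1/2}$. Then
\[
 x\cdot\nabla h_t(x)=\theta^{-1}\E\{h(y+\theta G)\,y\cdot G\}.
\]
If $|y|\le2R$, this has modulus at most $2R/\theta$. If $|y|>2R$, put
$G':=y\cdot G/|y|$. Then $h(y+\theta G)\ne0$ forces $|y|\le2\theta|G'|$, and the
modulus is at most $2\E(G')^2=2$. Thus $|x\cdot\nabla h_t|\le C(1+Rt^{-1/2})$.
Integrating \eqref{dt}, and using $\int|\Lambda|\le\Theta$ and \eqref{diss}, we
find that
\[
 \Bigl|\int_{t_0/2}^1\!\int\nabla h_t\cdot\nabla\Lambda\,dx\,dt\Bigr|
 \le C\Theta(1+R).
\]
Together with \eqref{Jt}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
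We may assume that $\e_W<1/10$. Lemma~\ref{shift}(i) then gives
\begin{equation}\label{small}
 \sigma\e_W\ge d/10,\qquad e^{-\ell}\le10\e_W,\qquad
 \E\|U\|\le C\sqrt d\,\e_W .
\end{equation}
Let $\widehat W$, $W_j$ and $W_{jk}$ be the images of $W+U$, $W\uj+U$ and
$W\ujk+U$ under the map $w\mapsto V^{-1/2}(w-\mu)$. Let $X_j$, $Z_j$, $X_{jk}$,
$Z_{jk}$ and $\widehat U$ be the images of $\bar X\uj$, $Z\uj$, $\tX\ujk$,
$Z\ujk$ and $U$ under $V^{-1/2}$. Recall that $|V^{1/2}e_i|=\sigma_i$. By
Lemma~\ref{shift}(ii), the density $F$ of $\widehat W$ satisfies
\begin{equation}\label{Theta}
 1+\int|\nabla F|\le1+2\sigma\e_W\le C\sigma\e_W .
\end{equation}
The same holds for the conditional densities of $W_j$ and $W_{jk}$ under the
conditioning in \eqref{cond}.

Given $A\subset\Z^d$, let $h$ be the indicator of the intersection of
$V^{-1/2}(A+[-\frac12,\frac12)^d-\mu)$ with the ball $\{|x|\le R\}$, where
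$R:=\sqrt d+\sqrt{2\ell}$. Gaussian concentration gives
$\PP[|G|>R]\le e^{-\ell}$. Since $\widehat W$ has a density,
\[
 \DN_d(\mu,V)\{A\}-\PP[W\in A]\le e^{-\ell}+\E h(G)-\E h(\widehat W)
 =e^{-\ell}+\int_0^\infty\E Lh_t(\widehat W)\,dt .
\]
The supremum over $A$ of the left hand side is $\delta(W)$. Put
$t_0:=e^{-2\ell}$. Integration by parts, \eqref{OU}, \eqref{small} and
\eqref{Theta} give
\[
 |\E Lh_t(\widehat W)|\le t^{-1/2}\Bigl(\int|\nabla F|+\E|\widehat W|\Bigr)
 \le Ct^{-1/2}\sigma\e_W,
\]
so the range $t\le t_0$ contributes at most $C\e_W$.

For $t>t_0$, write $g:=h_t$, and let $(X_j^*,X_{jk}^*)$ be a copy of
$(X_j,X_{jk})$ that is independent of everything else. Using
$\widehat W=\widehat U+\sum_jX_j$, \eqref{dec} and Taylor's formula, we have
\begin{align}
 -\E Lg(\widehat W)={}&\E\,\p_{\widehat U}g(\widehat W)
 +\sum_j\E\,\p_{X_j}g(W_j)\label{l1}\\
 &+\sum_{j,k}\E\langle M\ujk-\E M\ujk,\nabla^2g(W_{jk})\rangle
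 +\Bigl\langle\sum_{j,k}\E M\ujk-I,\E\nabla^2g(\widehat W)\Bigr\rangle\label{l2}\\
 &+\sum_j\int_0^1(1-\theta)\,\E\,\p_{X_j}\p_{Z_j}^2g(W_j+\theta Z_j)\,d\theta
 \label{l3}\\
 &+\sum_{j,k}\int_0^1\E\,\bigl(\p_{X_j}\p_{X_{jk}}-\p_{X_j^*}\p_{X_{jk}^*}\bigr)
 \p_{Z_{jk}}g(W_{jk}+\theta Z_{jk})\,d\theta\label{l4}\\
 &-\sum_{j,k}\int_0^1\E\,\p_{X_j^*}\p_{X_{jk}^*}\p_{Z_j}g(W_j+\theta Z_j)\,d\theta .
 \label{l5}
\end{align}
By \eqref{OU} and \eqref{small}, the integrals over $t>t_0$ of \eqref{l1} and
\eqref{l2} are at most $C(\sqrt d\,\e_W+\kappa_1)$ and $C\ell\kappa_2$,
respectively.

In \eqref{l3}--\eqref{l5}, condition on the starred vectors and on the vectors in
\eqref{cond}. Each term then has the form $\int\p_a\p_b\p_ch_t\,F$, where $F$
satisfies \eqref{Theta} and none of $a,b,c,F$ depends on $t$. Averaging
$|a||b||c|$ and adding over all terms gives at most $H$. We can thus integrate
over $t$ first and apply Lemma~\ref{BV}. Since $R\le C\sqrt{d\ell}$ and
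$\log(1/t_0)=2\ell$, these terms contribute at most $CH\sigma\e_W\sqrt{d\ell}$.
This completes the proof.
\end{proof}

\end{document}
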